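\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\BB}{\mathbb B}
\newcommand{\RR}{\mathbb R}
\newcommand{\MM}{\mathbb M}
\newcommand{\WW}{\mathcal W}
\newcommand{\osc}{\operatorname{Osc}}
\newcommand{\eps}{\epsilon}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{$(\theenumi)$}

\title{QUADRATIC VARIATION, COMMUTATIVITY AND\\ THE EVOLUTION REPRESENTATION PROBLEM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\chapter{Introduction and results}

This paper concerns the representation of an evolution by a product integral when the evolution is only known to have a quadratic variation. We show that such a representation holds precisely in the commutative Banach algebras. For real evolutions we show that the quadratic variation is necessary as well as sufficient.

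Let $\BB$ be a Banach algebra with unit $1$, $\|1\|=1$. A function $f\colon[a,b]\to\BB$ is \emph{regulated} if it has one-sided limits everywhere. Its jumps are $\Delta^-f(t):=f(t)-f(t-)$ and $\Delta^+f(t):=f(t+)-f(t)$, and its increments are $\delta f(s,t):=f(t)-f(s)$. The \emph{cells} of a partition $\kappa=\{x_0<\dots<x_n\}$ are the intervals $[x_{i-1},x_i]$. For an interval function $\mu=\mu(s,t)$, $s\le t$, put
\[
S(\mu;\kappa):=\sum_{i=1}^n\mu(x_{i-1},x_i),\qquad
P(f;\kappa):=[1+\delta f(x_{n-1},x_n)]\cdots[1+\delta f(x_0,x_1)].
\]
Let $s_p(f;\kappa):=S(\|\delta f\|^p;\kappa)$, $v_p(f):=\sup_\kappa s_p(f;\kappa)$ and $V_p:=v_p^{1/p}$. The same notation is used for finite sequences. The class $\WW_p$ consists of all $f$ with $v_p(f)<\infty$. The class $\WW_2^0$ consists of the continuous $f\in\WW_2$ for which $s_2(f;\kappa)$ tends to zero with the mesh of $\kappa$.

Let $\lambda=\{\lambda_m\colon m\ge1\}$ be a nested sequence of partitions of $[a,b]$ whose union $\cup\lambda$ is dense. We write $S_m(\mu;s,t)$ and $P_m(f;s,t)$ for the sum and the product over the trace partition $\lambda_m\Cap[s,t]:=(\lambda_m\cap[s,t])\cup\{s,t\}$. We call $\mu$ \emph{summable}, with \emph{sum} $H$, if $H$ is regulated, $H(a)=0$, and for all $s<t$,
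\[
\lim_{m\to\infty}S_m(\mu;s,t)=H(t)-H(s),\qquad
\Delta^-H(t)=\mu(t-,t),\qquad \Delta^+H(s)=\mu(s,s+).
\]
A regulated function $f$ has the \emph{quadratic $\lambda$-variation}, written $f\in Q_\lambda$, if
\begin{equation}\label{bounded}
\sup_m s_2(f;\lambda_m)<\infty
\end{equation}
and $(\delta f)^2$ is summable. The sum is the \emph{bracket function} $[f]_\lambda$. For real $f$, condition (\ref{bounded}) is redundant, and this is Norvai\v sa's form \cite{N} of the notion of F\"ollmer \cite{Fo}. In a Banach space, (\ref{bounded}) is also assumed by Hirai \cite{H2}. Note that $\WW_2^0\subset Q_\lambda$ for every $\lambda$.

\paragraph*{Evolution representation problem.}
A \emph{regulated evolution} in $\BB$ is a family $U(t,s)=U_a(t)U_a(s)^{-1}$, $a\le s\le t\le b$, where $U_a$ is a regulated function with a bounded reciprocal and $U_a(a)=1$. Let $X(s,t)=X_U(s,t):=U(t,s)-1$.

\begin{defn}
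The sum of $X_U$, if it exists, is the \emph{$\lambda$-generator} of $U$. We say that $U$ is the \emph{product $\lambda$-integral} of a regulated function $G$ if for all $s<t$,
\[
\lim_{m\to\infty}P_m(G;s,t)=U(t,s),\qquad \Delta^-G(t)=X_U(t-,t),\qquad\Delta^+G(s)=X_U(s,s+).
\]
\end{defn}

The problem is to decide when $U$ has a generator and is the product integral of it. With limits taken under refinement of partitions, this was shown in every Banach algebra by Mac Nerney \cite{MN} for $U_a\in\WW_1$. It was extended to $U_a\in\WW_p$, $p<2$, by Freedman \cite{Fr} in the continuous case and by Dudley and Norvai\v sa \cite{DN1,DN2} in general.

The main theorem of Norvai\v sa \cite[Theorem 1.5]{N} reaches the quadratic variation, for $\BB=\RR$. It assumes that $U_a\in Q_\lambda$ is positive and bounded away from zero, and that its right discontinuities lie in $\cup\lambda$. It concludes that the $\lambda$-generator $G$ exists, that $U$ is the product $\lambda$-integral of $G$, and that $G$ is unique with this property in a corresponding subclass of $Q_\lambda$.

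Hirai \cite{H1} later treated the exponential of a real c\`adl\`ag path. His It\^o formula in Banach spaces \cite{H2} yields the existence of sums of gradient type for c\`adl\`ag paths. For matrices, the results known to us use rough paths. Under Property (RIE) of Perkowski and Pr\"omel \cite{PP}, which requires finite $p$-variation with $p<3$ and a uniform bound on discrete iterated integrals, Riemann sums converge \cite{PP,DKP}. So does the Euler scheme, by Allan, Kwossek, Liu and Pr\"omel \cite{AKLP}; see also Davie \cite{Da}.

Our main results determine the algebras to which Norvai\v sa's theorem extends, and remove its side conditions. We first state two results which describe the non-commutative situation.

\paragraph*{Evolutions with a bounded defect.}
The \emph{defect} of a pair $(U,G)$ is the interval function $d:=X_U-\delta G$. Let $D_m$ be the finite sequence $\{S_m(d;a,t)\colon t\in\lambda_m\}$. By $\MM^2$ we denote the algebra of real $2\times2$ matrices.

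\begin{thm}\label{defect}
Let $U$ be a regulated evolution in any Banach algebra, and let $G$ be regulated. Suppose that $\sup_mV_q(D_m)<\infty$, where either $q=1$, or $1<q<2$ and $U_a\in\WW_p$ with $p^{-1}+q^{-1}>1$. Then the following statements are equivalent:
\begin{enumerate}
\item $S_m(X_U;s,t)\to G(t)-G(s)$ uniformly in $s<t$;
\item $P_m(G;s,t)\to U(t,s)$ uniformly in $s<t$.
\end{enumerate}
For each $2\le p<\infty$, if $p^{-1}+q^{-1}=1$ is allowed, then $(a)$ does not imply $(b)$ for some $\lambda$ and $\BB=\MM^2$.
\end{thm}

The two parts are proved in Sections \ref{general} and \ref{limiting}. Unlike the result of \cite{AKLP}, the theorem does not produce a limit from $G$ alone. On the other hand, it works in both directions and in any dimension, and it puts no upper bound on $p$. For $q=1$ it asks nothing of the variation of $U_a$.

\paragraph*{The linear $\lambda$-integral equation.}
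For a function $\psi$ on $[a,b]$, let $\psi\mu$ denote the interval function $\psi(s)\mu(s,t)$. Consider the real equation
\begin{equation}\label{linear}
z(t)=1+\lim_{m\to\infty}S_m(z\,\delta g;a,t),\qquad a\le t\le b.
\end{equation}
In \cite[Section 3.6]{N} the problem is raised of finding a large class in which the Dol\'eans exponential is its only solution. Uniqueness is proved there after the equation is augmented by bracket identities and by a substitution rule. The later treatments \cite{MS,H1} rest on associativity for admissible integrands. We show that the bracket identities alone are far from enough. Here $[z,g]_\lambda$ is the sum of $\delta z\,\delta g$, and $E_1$, $E_2$ are the matrix units in the positions $(1,1)$, $(1,2)$.

\begin{thm}\label{nonunique}
Let $g\in Q_\lambda$ be real and continuous, with $g(a)=0$ and $[g]_\lambda$ strictly increasing. Let $u:=\exp\{g-\frac12[g]_\lambda\}$. Then the following hold:
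\begin{enumerate}
\item every continuous function with value $1$ at $a$ is a uniform limit of continuous solutions $z\in Q_\lambda$ of {\rm(\ref{linear})} which satisfy $[z]_\lambda=\int z^2\,d[g]_\lambda$ and $[z,g]_\lambda=\int z\,d[g]_\lambda$;
\item $gE_1$ is the $\lambda$-generator of infinitely many evolutions $U$ in $\MM^2$ with $U_a\in Q_\lambda$ continuous;
\item the evolution with $U_a=\operatorname{diag}(u,1)$ is the product $\lambda$-integral of infinitely many continuous $G\in Q_\lambda$ with $G(a)=0$.
\end{enumerate}
\end{thm}

The proof is in Chapter \ref{uniq}. Given $\lambda$, the theorem applies to almost every sample function of a Brownian motion. By $(b)$, no formula at all can recover a matrix evolution in $Q_\lambda$ from its generator.

\paragraph*{Evolution and commutativity.}
We now come to the two main results.

\begin{thm}\label{main}
Let $\BB$ be commutative. The following statements about a regulated evolution $U$ in $\BB$ are equivalent:
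\begin{enumerate}
\item $U_a\in Q_\lambda$;
\item $U$ has the $\lambda$-generator, and $U_a$ satisfies {\rm(\ref{bounded})};
\item $U$ is the product $\lambda$-integral of some $G\in Q_\lambda$.
\end{enumerate}
In this case $G-G(a)$ is the $\lambda$-generator of $U$. The map taking $U$ to its $\lambda$-generator is a bijection onto the set of all $G\in Q_\lambda$ such that $G(a)=0$ and all $1+\Delta^\pm G(t)$ are invertible.

If $\BB=\RR$, the equivalence remains true when {\rm(\ref{bounded})} is omitted from $(b)$ and an arbitrary regulated $G$ is allowed in $(c)$.
\end{thm}

\begin{proof}
By Proposition \ref{forward}, $(a)$ and $(b)$ are equivalent and imply $(c)$. Let $(c)$ hold, with $G(a)=0$. The elements $1+\Delta^\pm G(t)$ are invertible, because $U$ is regulated. By Proposition \ref{backward}, $G$ generates an evolution $U'$ with $U'_a\in Q_\lambda$. By Proposition \ref{forward}, $U'$ is the product $\lambda$-integral of $G$, and so $U'=U$. This gives $(a)$ and the uniqueness of $G$. The same two propositions give the bijection. The last assertion is Proposition \ref{real}.
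\end{proof}

\begin{thm}\label{converse}
For every $\lambda$ and every Banach algebra $\BB$, the following statements are equivalent:
\begin{enumerate}
\item $\BB$ is commutative;
\item every regulated evolution with $U_a\in Q_\lambda$ has the $\lambda$-generator;
\item every regulated evolution with $U_a\in Q_\lambda$ which has the $\lambda$-generator is the product $\lambda$-integral of it.
\end{enumerate}
If $\BB$ is not commutative, then $(b)$ and $(c)$ fail already for $U_a\in\WW_2^0$.
\end{thm}

\begin{proof}
Statement $(a)$ implies the other two by Theorem \ref{main}. The rest is Proposition \ref{failure}.
\end{proof}

Thus the condition $p<2$ of Dudley and Norvai\v sa cannot be relaxed to $p=2$ in any non-commutative algebra. The counterexamples have quadratic sums tending to zero in norm, so no stronger definition of the quadratic $\lambda$-variation would exclude them.

\chapter{The evolution representation}

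This chapter contains the positive results. We first isolate the treatment of discontinuities in one lemma.

\section{Summable interval functions}

All interval functions below are bounded and have the limits $\mu(t-,t)$, $\mu(t,t+)$ and $\mu(t-,t+)$. We call $\mu$ \emph{matched} if
\[
\mu(t-,t+)=\mu(t-,t)+\mu(t,t+)\qquad\text{for each }t\in(a,b)\setminus\cup\lambda .
\]
We call it \emph{jump-free} if, in addition, $\mu(t-,t)$ and $\mu(t,t+)$ vanish everywhere. Each $\delta f$ with $f$ regulated is summable and matched. A product with a jump-free factor is jump-free.

Let $Z\subset[a,b]$ be finite. A relation holds \emph{off $Z$} if it holds for all intervals $[s,t]$ disjoint from $Z$. Let $\|\mu\|_Z$ be the supremum, over $m$ and $s<t$, of the sum of $\|\mu\|$ over those cells of $\lambda_m\Cap[s,t]$ which are disjoint from $Z$. We say that $\mu$ is
\begin{itemize}
\item \emph{$\lambda$-bounded} if $\|\mu\|_\emptyset<\infty$;
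\item \emph{negligible} if $\inf_Z\|\mu\|_Z=0$;
\item \emph{small} if for each $\eps>0$ there is a finite $Z$ such that $\|\mu\|\le\eps$ off $Z$.
\end{itemize}
For $\lambda$-boundedness it suffices that $\|\mu\|_Z<\infty$ for some $Z$, or that $\sup_mS(\|\mu\|;\lambda_m)<\infty$, since these conditions omit boundedly many cells. The increments of a regulated function are small, and so is $X_U$. The product of a small and a $\lambda$-bounded function is negligible.

\begin{lem}\label{sums}
For an interval function $\mu$ the following hold:
\begin{enumerate}
\item If $\mu$ is summable, then it is matched.
\item Let $\mu$ be jump-free and $s<t$. If $\mu$ is negligible, then $S_m(\|\mu\|;s,t)\to0$. If $\mu$ is small, then the maximum of $\|\mu\|$ over the cells of $\lambda_m\Cap[s,t]$ tends to zero.
\item Let $\mu$ be matched, and suppose that for each $\eps>0$ there are a summable $\nu$ and a finite $Z$ with $\|\mu-\nu\|_Z\le\eps$. Then $\mu$ is summable. In particular, a matched negligible function is summable.
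\item If $\mu$ is $\lambda$-bounded and has the sum $H$, then $\delta H$ is $\lambda$-bounded.
\item If $\mu$ is $\lambda$-bounded and summable, $\psi$ is regulated and $\psi\mu$ is matched, then $\psi\mu$ is summable.
\end{enumerate}
\end{lem}

\begin{proof}
$(a)$ For $t\notin\cup\lambda$, the expression $S_m(\mu;a,t)+S_m(\mu;t,b)-S_m(\mu;a,b)$ tends both to $0$ and to $\mu(t-,t)+\mu(t,t+)-\mu(t-,t+)$.

$(b)$ Fix $Z$. Boundedly many cells of $\lambda_m\Cap[s,t]$ meet $Z$. The values of $\mu$ on them tend to $\mu(z-,z)$ or $\mu(z,z+)$ with $z\in Z$, or to $\mu(z-,z+)$ with $z\in Z\setminus\cup\lambda$. All these limits are zero. The other cells are controlled by the choice of $Z$.

$(c)$ Add to $\nu$ the increments of a step function with jumps in $Z$, so that the one-sided jumps of $\mu-\nu$ vanish at the points of $Z$. This does not change $\|\mu-\nu\|_Z$. As in $(b)$,
\[
\limsup_m\|S_m(\mu-\nu;s,t)\|\le\eps\qquad\text{for all }s<t.
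\]
The one-sided jumps of $\mu-\nu$ at the other points have norm at most $\eps$, because a short interval ending at such a point is a cell of a trace partition and misses $Z$. The sums $H_\eps$ of the functions $\nu$ therefore satisfy $\|H_\eps-H_{\eps'}\|_\infty\le\eps+\eps'$. Their uniform limit is the sum of $\mu$.

$(d)$ Since $\lambda$ is nested, $S(\|\delta H\|;\lambda_m)\le\liminf_nS(\|\mu\|;\lambda_n)\le\|\mu\|_\emptyset$.

$(e)$ Choose a partition $Z=\{z_j\}$ and constants $\psi_j$ with $\|\psi-\psi_j\|\le\eps$ on $(z_{j-1},z_j)$. Let $\nu(s,t):=\sum_j\psi_j\,\mu([s,t]\cap[z_{j-1},z_j])$, where degenerate intervals contribute zero. Each term is summable, and $\|\psi\mu-\nu\|_Z\le\eps\|\mu\|_\emptyset$. Now apply $(c)$.
\end{proof}

\section{Commutative algebras}

In this section $\BB$ is commutative. Logarithms are defined by the power series. They turn products into sums for elements within distance $1/4$ of the unit.

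Let $U$ be a regulated evolution, $f:=U_a$ and $X:=X_U=f^{-1}\delta f$. Choose a partition $Z_0$ such that $\|X\|\le1/4$ off $Z_0$. Let $x:=0$ on $Z_0$, and for other $t$ let $x(t):=\log(f(t)f(z+)^{-1})$, where $z$ is the last point of $Z_0$ before $t$. Then $x$ is regulated, and
\begin{equation}\label{log}
\delta x=\log(1+X)\qquad\text{off }Z_0 .
\end{equation}

\begin{prop}\label{forward}
Let $f=U_a$ satisfy {\rm(\ref{bounded})}. Then $f\in Q_\lambda$ if and only if $U$ has the $\lambda$-generator $G$. In that case the defect $d$ is $\lambda$-bounded, $G\in Q_\lambda$, and $U$ is the product $\lambda$-integral of $G$.
\end{prop}

\begin{proof}
We have $1+X(t-,t+)=(1+X(t-,t))(1+X(t,t+))$. Hence $X$ is matched if and only if
\begin{equation}\label{jumps}
\Delta^-f(t)\,\Delta^+f(t)=0\qquad\text{for each }t\in(a,b)\setminus\cup\lambda .
\end{equation}
The same condition says that $(\delta f)^2$ is matched, and it implies that $X^2$ is matched. By Lemma \ref{sums}$(a)$ we may assume it.

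The function $\|X\|^2$ is $\lambda$-bounded by (\ref{bounded}), and $X^2=f^{-2}(\delta f)^2$. By Lemma \ref{sums}$(e)$, $(\delta f)^2$ is summable if and only if $X^2$ is. By (\ref{log}), off $Z_0$,
\[
\|X-\delta x\|\le\|X\|^2,\qquad \|X-\delta x-\tfrac12X^2\|\le\|X\|^3 .
\]
So $X-\delta x-\frac12X^2$ is matched and negligible, hence summable. Therefore $X^2$ is summable if and only if $X$ is. This proves the first assertion.

Let $G$ be the sum of $X$. Then $X-\delta x$ is $\lambda$-bounded and has the sum $G-x$. By Lemma \ref{sums}$(d)$, $d=(X-\delta x)-\delta(G-x)$ is $\lambda$-bounded. It is also small and jump-free. In the identity $(\delta G)^2=X^2-d\,(X+\delta G)$, the last term is jump-free and negligible. Also $\|\delta G\|^2\le2\|X\|^2+2\|d\|^2$. Thus $G\in Q_\lambda$.

Finally, $1+\delta G=(1+X)(1-e)$ with $e:=(1+X)^{-1}d$. Hence $P_m(G;s,t)$ is $U(t,s)$ times the product of $1-e$ over the cells of $\lambda_m\Cap[s,t]$. The function $e$ is small, jump-free and $\lambda$-bounded, and $e-d=-Xe$ is jump-free and negligible. By Lemma \ref{sums}$(b)$, for large $m$ we have $\|e\|\le1/2$ on all cells, and
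\[
\Big\|\sum\log(1-e)+S_m(d;s,t)\Big\|\le S_m\big(\|e\|^2+\|e-d\|;s,t\big)\to0 .
\]
Since $S_m(d;s,t)\to0$, the product of the factors $1-e$ tends to $1$.
\end{proof}

Now let $G$ be a regulated function such that all $1+\Delta^\pm G(t)$ are invertible and (\ref{jumps}) holds for $G$. Put $Y:=\delta G$, and choose a finite $Z_1$ with $\|Y\|\le1/4$ off $Z_1$. Let $\ell:=\log(1+Y)$ off $Z_1$, and $\ell:=0$ on the intervals meeting $Z_1$. By (\ref{jumps}), the functions $\ell$ and $Y^2$ are matched. Moreover,
\begin{equation}\label{ell}
\|\ell-Y\|\le\|Y\|^2,\qquad\|\ell-Y+\tfrac12Y^2\|\le\|Y\|^3\qquad\text{off }Z_1 .
\end{equation}
The jumps at $Z_1$ are collected in
\[
\Pi(s,t):=\prod_{z\in Z_1\cap(s,t]}(1+\Delta^-G(z))\prod_{z\in Z_1\cap[s,t)}(1+\Delta^+G(z)).
\]

\begin{prop}\label{backward}
Let $G\in Q_\lambda$, $G(a)=0$, and let all $1+\Delta^\pm G(t)$ be invertible. Then $G$ is the $\lambda$-generator of a regulated evolution $U$ with $U_a\in Q_\lambda$.
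\end{prop}

\begin{proof}
Condition (\ref{jumps}) holds for $G$ by Lemma \ref{sums}$(a)$. By (\ref{ell}) and Lemma \ref{sums}$(c)$, $\ell$ has a sum $y$, which is continuous at the points of $Z_1$. Let
\[
U(t,s):=\exp\{y(t)-y(s)\}\,\Pi(s,t).
\]
This is a regulated evolution, and $X_U$ has the same one-sided jumps as $G$. So $X_U$ is matched and $d=X_U-Y$ is jump-free.

By (\ref{ell}) and Lemma \ref{sums}$(d)$, both $\ell-Y$ and $\delta y-Y$ are $\lambda$-bounded. Hence $r:=\delta y-\ell$ is $\lambda$-bounded. It is jump-free, and $S_m(r;s,t)\to0$. Off $Z_1$ we have $d=\exp(\delta y)-\exp(\ell)$, and so
\[
\|d-r\|\le C\|r\|(\|\delta y\|+\|\ell\|)
\]
for a constant $C$. Thus $d-r$ is jump-free and negligible. It follows that $S_m(d;s,t)\to0$, that is, $G$ generates $U$. It also follows that $d$ is $\lambda$-bounded, so that $U_a$ satisfies (\ref{bounded}). By Proposition \ref{forward}, $U_a\in Q_\lambda$.
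\end{proof}

\begin{prop}\label{real}
Let $U$ be a regulated evolution in $\RR$. If $U$ has the $\lambda$-generator, then $U_a$ satisfies {\rm(\ref{bounded})}. If $U$ is the product $\lambda$-integral of a regulated function $G$, then $G\in Q_\lambda$.
\end{prop}

\begin{proof}
We use that $\xi-\log(1+\xi)\ge\xi^2/4$ for $|\xi|\le1/4$. In the first case $S_m(X-\delta x;a,b)$ converges, and $X-\delta x\ge X^2/4$ off $Z_0$ by (\ref{log}). This gives (\ref{bounded}).

In the second case all $1+\Delta^\pm G(t)$ are non-zero. For $t\notin\cup\lambda$,
\[
1=\lim_m\frac{P_m(G;a,b)}{P_m(G;t,b)P_m(G;a,t)}=\frac{1+\Delta^-G(t)+\Delta^+G(t)}{(1+\Delta^-G(t))(1+\Delta^+G(t))}.
\]
So (\ref{jumps}) holds for $G$, and $\ell$ and $\Pi$ are defined. The factors of $P_m(G;s,t)$ whose cells meet $Z_1$ have a product tending to $\Pi(s,t)$. Hence $\exp S_m(\ell;s,t)$ tends to $U(t,s)/\Pi(s,t)$, which is non-zero and therefore positive. Thus $\ell$ is summable, with the sum $\log(U(\cdot,a)/\Pi(a,\cdot))$. Since $Y-\ell\ge Y^2/4$ off $Z_1$, the function $Y^2$ is $\lambda$-bounded. Then $Y^2$ is summable by (\ref{ell}) and Lemma \ref{sums}$(c)$.
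\end{proof}

\section{General Banach algebras}\label{general}

We use the inequality of L.\,C.\ Young \cite{Y}; for Banach spaces see \cite[Chapter 3]{DN2}. Let $(x,y)\mapsto xy$ be a bilinear map of Banach spaces of norm at most one. Let $p^{-1}+q^{-1}>1$ and $c:=\zeta(p^{-1}+q^{-1})$. Write $\Sigma y$ for the sequence $0,y_1,y_1+y_2,\dots$. Then for finite sequences,
\begin{equation}\label{young}
\Big\|\sum_i(x_i-x_1)y_i\Big\|\le c\,V_p(x)V_q(\Sigma y),\qquad
V_q(\Sigma xy)\le c\,\big(\max_i\|x_i\|+V_p(x)\big)V_q(\Sigma y).
\end{equation}
The second inequality follows from the first by the superadditivity of $v_q$. Estimates of products based on (\ref{young}) go back to \cite{Fr,DN1}. Coutin and Lejay \cite{CL} study related perturbations of linear rough equations.

\begin{proof}[Proof of the equivalence in Theorem \ref{defect}]
Each of $(a)$ and $(b)$ implies that $d(s,t)\to0$ uniformly over the intervals $[s,t]$ contained in a cell of $\lambda_m$. We may assume this, and then it suffices to consider $s,t\in\lambda_m=\{t_i\}$. Put
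\[
f_i:=U_a(t_i),\quad d_i:=d(t_{i-1},t_i),\quad e_i:=f_i^{-1}d_if_{i-1},\quad Q_{kl}:=(1-e_l)\cdots(1-e_{k+1}),
\]
and $R_m:=\Sigma e$. Since $1+\delta G(t_{i-1},t_i)=f_i(1-e_i)f_{i-1}^{-1}$, we have $P_m(G;t_k,t_l)=f_lQ_{kl}f_k^{-1}$. So $(a)$ means that $\osc D_m\to0$, and $(b)$ means that $\beta_m:=\max_{k<l}\|Q_{kl}-1\|\to0$.

We first show that $K:=\sup_mv_q(R_m)<\infty$, and that $\osc D_m\to0$ if and only if $\osc R_m\to0$. Write $e_i=A_id_i$ with linear operators $A_i$ on $\BB$. These operators and their inverses are uniformly bounded.

If $q>1$, the sequences $(A_i)$ and $(A_i^{-1})$ have $p$-variation bounded in $m$. By (\ref{young}), $V_r(R_m)$ and $V_r(D_m)$ are comparable whenever $p^{-1}+r^{-1}>1$. Taking $r=q$ gives $K<\infty$. Taking $r$ slightly larger, and using $v_r\le(\osc)^{r-q}v_q$, gives the equivalence.

If $q=1$, then clearly $K<\infty$. As $U_a$ is regulated, the indices split into at most $N_\eps$ blocks on which $A_i$ and $A_i^{-1}$ vary by at most $\eps$, with $N_\eps$ independent of $m$. Hence
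\[
\osc R_m\le CN_\eps\osc D_m+\eps V_1(D_m),
\]
and the same holds with $R_m$ and $D_m$ interchanged. This again gives the equivalence.

It remains to compare $\osc R_m$ with $\beta_m$. Let $c:=\zeta(2/q)$ and $\eps\le1/(4c)$. Consider a block of indices $k<j\le l$ on which $R_m$ has $V_q$-seminorm $V\le\eps$. Let $W$ be the $V_q$-seminorm of $(Q_{kj})_{k\le j\le l}$, where $Q_{kk}:=1$. Since $Q_{kj}-Q_{k,j-1}=-e_jQ_{k,j-1}$, (\ref{young}) gives $W\le c(1+2W)V$. Thus $W\le2cV$, and
\begin{equation}\label{block}
\Big\|Q_{kl}-1+\sum_{k<j\le l}e_j\Big\|=\Big\|\sum_{k<j\le l}e_j(Q_{k,j-1}-1)\Big\|\le2c^2V^2\le2c^2\eps^{2-q}V^q .
\end{equation}
For a block with a single index the left side is zero.

Take alternately a maximal block with $V\le\eps$, possibly empty, and a single index. In this way any range of indices splits into at most $M:=2K\eps^{-q}+1$ blocks of these two kinds. Summing (\ref{block}) over the blocks, we obtain
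\[
\osc R_m\le M\beta_m+2c^2K\eps^{2-q},\qquad
\beta_m\le\exp\{M\osc R_m+2c^2K\eps^{2-q}\}-1 .
\]
Since $q<2$ and $\eps$ is arbitrarily small, the proof is complete.
\end{proof}

Let $f$ be continuous, of bounded variation and with invertible values, and let
\[
X_f(s,t):=f(t)f(s)^{-1}-1,\qquad G_f(t):=\int_a^tdf\,f^{-1}.
\]
The defect satisfies $\|d(s,t)\|\le v_1(f;[s,t])\osc(f^{-1};[s,t])$, so $S(\|d\|;\kappa)$ tends to zero with the mesh. With the case $q=1$ we recover the classical fact that for every $\lambda$, uniformly in $s<t$,
\begin{equation}\label{classical}
S_m(X_f;s,t)\to\delta G_f(s,t),\qquad P_m(G_f;s,t)\to f(t)f(s)^{-1}.
\end{equation}

\chapter{Non-existence of generators and of product integrals}

A small closed curve in $\BB$ contributes a commutator to the generator, in proportion to the area it encloses. It is known that the quadratic variation does not control areas; see \cite[Section 3.8]{N}. To obtain a generator which exists and yet fails to represent the evolution, we place many such curves so that $\lambda$ resolves them one at a time.

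\section{Loops}

The first lemma is a form of the counterexample of Young \cite{Y}.

\begin{lem}\label{curve}
Let $1<p<\infty$, $p^{-1}+q^{-1}=1$ and $\eta>0$. There are real $C^1$ functions $\xi$, $y$ on $[0,1]$, vanishing at both endpoints, such that
\[
V_p(\xi)\le\eta,\qquad V_q(y)\le\eta,\qquad\int_0^1\xi\,dy=1,\qquad\sup_t\Big|\int_0^t\xi\,dy\Big|\le2 .
\]
\end{lem}

\begin{proof}
On $[0,2\pi]$ let $\xi_L:=\sum_{j=1}^L2^{-j/p}\sin2^j\theta$ and $y_L:=\sum_{j=1}^L2^{-j/q}(1-\cos2^j\theta)$. They are H\"older continuous of orders $1/p$ and $1/q$, uniformly in $L$. So $V_p(\xi_L)$ and $V_q(y_L)$ are bounded. We have
\[
\xi_Ly_L'=\sum_{j,l}2^{(l-j)/p}\sin2^j\theta\,\sin2^l\theta .
\]
The integral over $[0,2\pi]$ is $\pi L$. Over $[0,t]$, the diagonal terms give at most $\pi L$. A term with $j\ne l$ gives at most $2^{(l-j)/p+1-\max(j,l)}$ in absolute value, and these bounds are summable. Divide both functions by $\sqrt{\pi L}$ with $L$ large, and rescale the interval.
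\end{proof}

If at each point at most $n$ of the functions $\chi_j$ are non-zero, then at most $2n$ of them contribute to any increment of their sum. Hence
\begin{equation}\label{overlap}
v_2\Big(\sum_j\chi_j\Big)\le2n\sum_jv_2(\chi_j).
\end{equation}

A \emph{loop} on a closed interval $K\subset(a,b)$ is a continuous function $f\colon[a,b]\to\BB$ of bounded variation such that $\|f-1\|\le1/2$, and $f=1$ outside $K$. Put
\[
\Gamma(f):=\sup_{m,\,s<t}\|S_m(X_f;s,t)\|,\qquad\text{so that}\qquad\osc G_f\le\Gamma(f)\le2v_1(f).
\]
The \emph{join} of finitely or countably many loops $f_j$ on disjoint intervals $K_1<K_2<\cdots$ is $f:=1+\sum_j(f_j-1)$. By (\ref{overlap}), $v_2(f)\le2\sum_jv_2(f_j)$. For a finite join, $G_f=\sum_jG_{f_j}$.

\begin{lem}\label{join}
Let $f$ be the join of the loops $f_j$, let $\kappa$ be a partition of a subinterval of $[a,b]$, and let $k\ge1$. Suppose that no cell of $\kappa$ leads from some $K_i$ with $i<k$ to a later $K_j$. Then
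\[
\Big\|S(X_f;\kappa)-\sum_jS(X_{f_j};\kappa)\Big\|\le2\sum_{j\ge k}v_2(f_j).
\]
\end{lem}

\begin{proof}
We have $X_f(s,t)=\sum_jX_{f_j}(s,t)$ unless $s\in K_i$ and $t\in K_j$ with $i<j$. In that case the difference is $(f_j(t)-1)(f_i(s)^{-1}-1)$. Its norm is at most $2V_2(f_j)V_2(f_i)\le v_2(f_i)+v_2(f_j)$. Each index occurs in this way for at most two cells.
\end{proof}

\section{Non-commutative algebras}

Fix $A,B\in\BB$ such that $C:=AB-BA$ has norm one.

\begin{lem}\label{stage}
Let $J\subset(a,b)$ be an open interval, $0<\eps\le1/6$ and $n_0\ge1$. For each of the following statements, there is a loop $f$ on a subinterval of $J$ which satisfies it and has $v_2(f)\le6\eps$:
\begin{enumerate}
\item $\|G_f(b)-C\|\le1/2$;
\item $G_f(b)=0$, $\Gamma(f)\le16\eps$, and $\|P_n(G_f;a,b)-1\|\ge1/5$ for some $n\ge n_0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{curve} with $p=q=2$, choose $\gamma=\xi A+yB$ with $v_2(\gamma)\le\eps^3$ and $\int\xi\,dy=1$. Then $\int d\gamma=0$ and $\int d\gamma\,\gamma=-C$. So as $r\to0$,
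\[
h_r:=\int_0^1d(1+r\gamma)\,(1+r\gamma)^{-1}=r^2C+O(r^3).
\]
A positive (negative) \emph{copy} is the loop obtained by transferring $1+r\gamma$ to an interval by an increasing (decreasing) affine map. A copy $V$ satisfies
\[
G_V(b)=\pm h_r,\qquad v_2(V)\le r^2\eps^3,\qquad\Gamma(V)\le2rv_1(\gamma).
\]
For $(a)$, join $M$ positive copies with $r^2=1/M$ and $M$ large.

For $(b)$, let $r^2=\eps/M$ and $h:=Mh_r$. Take $M$ so large that $\eps/2\le\|h\|\le2\eps$ and $2rv_1(\gamma)\le\eps$. Since $(h+\eps^2)^2-(h-\eps^2)^2=4\eps^2h$, we can choose $\theta=\pm\eps^2$ so that $z:=h+\theta$ satisfies $\|z^2\|\ge\eps^3$. Also $\|z^2\|\le9\eps^2\le1/4$. Choose an integer $N$ with $\tau:=N\|z^2\|\in[1/4,1/2]$. Then $2N\eps^3\le1$, and the binomial formula gives
\begin{equation}\label{gap}
\|(1-z^2)^N-1\|\ge\tau-(e^\tau-1-\tau)\ge1/5 .
\end{equation}

Choose $n\ge n_0$ such that $J$ contains consecutive points $t_0<\dots<t_{2N}$ of $\lambda_n$. For $i=1,\dots,N$, let $g_i$ be a real tent function with the peak value $\theta$ at $t_{2i-1}$, supported so near this point that it misses the middle thirds of the adjacent cells. Then $\exp g_i$ is a loop, and $G_{\exp g_i}=g_i$.

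In the middle third of each of the $2N$ cells reserve $M$ disjoint open intervals. Each of them will carry one copy, positive in the cells $[t_{2i-2},t_{2i-1}]$ and negative in the cells $[t_{2i-1},t_{2i}]$. Denote the copies by $V^1,\dots,V^{2NM}$ from left to right, and place them in this order as follows. Let $m_0:=1$. When $V^1,\dots,V^j$ have been placed, use (\ref{classical}) to choose $m_j>m_{j-1}$ such that
\begin{equation}\label{resolved}
\Big\|\sum_{i\le j}\big[S_m(X_{V^i};s,t)-\delta G_{V^i}(s,t)\big]\Big\|\le\eps\qquad\text{for }m\ge m_j,\ s<t .
\end{equation}
Then place $V^{j+1}$ on a subinterval of its reserved interval which misses $\lambda_{m_j}$.

Let $f$ be the join of all copies and all loops $\exp g_i$. Their $2$-variations add up to at most $2NMr^2\eps^3+3N\eps^4\le3\eps$, so $v_2(f)\le6\eps$. The function $G_f$ equals $z$ at the points $t_{2i-1}$ and vanishes at all other points of $\lambda_n$. Therefore $G_f(b)=0$ and $P_n(G_f;a,b)=(1-z^2)^N$, to which (\ref{gap}) applies.

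It remains to bound $\Gamma(f)$. Fix $m$ and $s<t$, and let $j$ be the largest index with $m_j\le m$. We estimate the contributions to $S_m(X_f;s,t)$.

By the arrangement of signs, any run of consecutive complete copies changes $G_f$ by at most $\|h\|\le2\eps$. At most two copies are cut by $s$ and $t$, and each gives at most $\eps$. By (\ref{resolved}), the copies $V^i$ with $i\le j$ thus contribute at most $5\eps$.

The intervals of the copies $V^i$ with $i>j+1$ miss $\lambda_m$. Such a copy contributes only if its interval contains $s$ or $t$. So the copies with $i>j$ contribute at most $3\eps$.

Since $|e^y-1-y|\le y^2$ for $|y|\le1$, the tents contribute at most $|\theta|+\sum_iv_2(g_i)\le2\eps$. By Lemma \ref{join} with $k=1$, the remaining error is at most $6\eps$. The total is $16\eps$.
\end{proof}

\begin{prop}\label{failure}
Let $\BB$ be non-commutative. For each of the following statements, there is a regulated evolution $U$ with $U_a\in\WW_2^0$ which satisfies it:
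\begin{enumerate}
\item the sequence $S_m(X_U;a,b)$ is unbounded;
\item $S_m(X_U;s,t)\to G(t)-G(s)$ uniformly for a continuous function $G$, while $P_m(G;a,b)$ does not converge.
\end{enumerate}
\end{prop}

\begin{proof}
We choose loops $f_k$ by the corresponding part of Lemma \ref{stage} with $\eps=2^{-k-2}$, and integers $n_k'\uparrow\infty$. Let $F_k$ be the join of $f_1,\dots,f_k$. Start with $J=(a,b)$. After $f_k$ is chosen, take $n_k'$ so large that the last cell of $\lambda_{n'_k}$ lies to the right of the interval of $f_k$. Use the interior of this cell as $J$ for $f_{k+1}$.

Let $U_a=f$ be the join of all $f_k$. By (\ref{overlap}), $v_2(f-F_k)\to0$. Since each $F_k$ is continuous and of bounded variation, $f\in\WW_2^0$. Note that $f=F_k$ on $\lambda_{n_k'}$.

For $(a)$, require in addition that $S_{n'_k}(X_{F_k};a,b)$ be within $1$ of $G_{F_k}(b)$, which is possible by (\ref{classical}). Then $\|S_{n_k'}(X_f;a,b)\|\ge k/2-1$.

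For $(b)$, use (\ref{classical}) to require that $\|P_m(G_{F_k};a,b)-1\|\le2^{-k}$ for all $m\ge n_k'$. Let $n_k$ be the level given by Lemma \ref{stage}$(b)$ for $f_k$, arranged so that $n'_{k-1}\le n_k\le n_k'$.

Since $\sum_k\Gamma(f_k)<\infty$, the series $G:=\sum_kG_{f_k}$ converges uniformly. By (\ref{classical}) and dominated convergence, $\sum_kS_m(X_{f_k};s,t)\to\delta G(s,t)$ uniformly. For each fixed $k$, Lemma \ref{join} applies to all trace partitions once $m$ is large. Hence $S_m(X_f;s,t)\to\delta G(s,t)$ uniformly.

On $\lambda_{n'_k}$ we have $G=G_{F_k}$. So $P_{n_k'}(G;a,b)\to1$. A point of $\lambda_{n_k}$ separates the interval of $f_k$ from the earlier ones, and therefore
\[
P_{n_k}(G;a,b)=P_{n_k}(G_{f_k};a,b)\,P_{n_k}(G_{F_{k-1}};a,b).
\]
The second factor tends to $1$, while the first stays at distance at least $1/5$ from $1$. So $P_{n_k}(G;a,b)$ does not tend to $1$.
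\end{proof}

\section{The limiting exponents}\label{limiting}

For real functions $x$ and $w$ vanishing at $a$, put
\begin{equation}\label{triangular}
F[x,w]:=\begin{pmatrix}e^x&e^xw\\0&1\end{pmatrix},\qquad\text{so that}\qquad
X_F(s,t)=(e^{\delta x}-1)E_1+e^{x(t)}\delta w\,E_2 .
\end{equation}
If $x$ and $w$ are continuous and of bounded variation, then $G_F=xE_1+(\int e^x\,dw)E_2$.

\begin{proof}[Proof of the last assertion of Theorem \ref{defect}]
Let $p\ge2$ and $q=p/(p-1)$. Take $a=c_0<c_1<\cdots\uparrow b$. We work on $J_k:=[c_{k-1},c_k]$ with $\eps:=2^{-k-1}$.

Transfer to $J_k$ the functions $\xi$, $y$ of Lemma \ref{curve} with $\eta=\eps$, and let $x:=-\log(1+\xi)$. On $J_k$, the function $H:=xE_1+yE_2$ generates $F[x,\int e^{-x}dy]$, whose final value is $1+E_2$. By (\ref{classical}) there is a partition $\kappa_k=\{t_0,\dots,t_n\}$ of $J_k$ with
\[
\|P(H;\kappa_k)-1-E_2\|\le\eps,\qquad s_2(x;\kappa_k)\le\eps .
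\]

Define $\tilde x$ and $\tilde w$ on each cell $[t_{i-1},t_i]$ as follows. On the first half, $\tilde w:=0$, and $\tilde x$ runs at double speed through the values of $x$ on the cell. On the second half,
\[
\tilde x:=x(t_i)+\log(1+\bar\xi),\qquad\tilde w:=e^{-x(t_i)}\,\delta y(t_{i-1},t_i)\,\bar y .
\]
Here $\bar\xi$, $\bar y$ are given by Lemma \ref{curve} with both exponents equal to $2$ and $\eta=\eps/n$, transferred to this half. Let $h:=\int_a^{\cdot} e^{\tilde x}\,d\tilde w$. At the points of $\kappa_k$ we have $\tilde x=x$, $\tilde w=0$ and $h=y$. On $J_k$, the quantities $V_p(\tilde x)$, $V_p(\tilde w)$ and $\sup|h|$ are $O(\eps)$.

Give all three functions the value $0$ at $b$. Put $U_a:=F[\tilde x,\tilde w]$ and $G:=\tilde xE_1+hE_2$. Both are continuous, and $U_a\in\WW_p$. On $[a,c_{k-1}]$ they have bounded variation, and $G=G_{U_a}$.

Let $\lambda_k:=\kappa_k'\cup\kappa_k\cup\{b\}$, where $\kappa'_k$ is a partition of $[a,c_{k-1}]$ containing $\lambda_{k-1}\setminus\{b\}$ (and $\kappa_1':=\{a\}$). Take $\kappa_k'$ of mesh less than $\eps$, and so fine that $\|P(G;\kappa_k')-1\|\le\eps$ and the sums of $\|d\|$ over all its traces are at most $\eps$.

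On the cells of $\kappa_k$ we have $d=(e^{\delta x}-1-\delta x)E_1-\delta y\,E_2$, and $d(c_k,b)=0$. So $V_q(D_k)=O(\eps)$. Also $d=O(\eps)$ on every subinterval of $[c_{k-1},b]$. Thus statement $(a)$ of Theorem \ref{defect} holds. However,
\[
P_k(G;a,b)=P(H;\kappa_k)P(G;\kappa_k')\to1+E_2,
\]
whereas $U(b,a)=1$.
\end{proof}

\chapter{Non-uniqueness for linear $\lambda$-integral equations}\label{uniq}

We prove Theorem \ref{nonunique} by correcting an error repeatedly with finer oscillations of smaller amplitude. This general scheme comes from the work of Nash \cite{Na} on isometric imbeddings. All functions are real, except for the matrices in Section \ref{eq}, and $\|\cdot\|$ is the supremum norm.

\section{Integrals with prescribed values}

Let $u\in Q_\lambda$ be continuous, with $[u]_\lambda$ strictly increasing, and let $K:=\sup_ms_2(u;\lambda_m)$. For continuous $\phi$, uniformly in $s<t$,
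\begin{equation}\label{weights}
S_m(\phi\,(\delta u)^2;s,t)\to\int_s^t\phi\,d[u]_\lambda .
\end{equation}
For $\phi=1$ this holds because the partial sums are nondecreasing and their limit is continuous. The general case follows on approximating $\phi$ by step functions.

Let $\mathcal C$ be the space of continuous functions of bounded variation vanishing at $a$. Put
\[
T_mw(t):=S_m(u\,\delta w;a,t),\qquad N(w):=\sup_m\|T_mw\| .
\]
For $w\in\mathcal C$ let $Tw(t):=\int_a^tu\,dw$. Then $T_mw\to Tw$ uniformly, and $T_mw=\int u_m\,dw$, where $u_m:=u(t_{i-1})$ on $(t_{i-1},t_i]$ for $\lambda_m=\{t_i\}$. Summation by parts gives
\begin{equation}\label{parts}
T_mw(t)=u_m(t)w(t)-\sum_{a<t_i<t}w(t_i)\,\delta u(t_{i-1},t_i).
\end{equation}
In particular, each $T_m$ is bounded in the supremum norm.

\begin{lem}\label{step}
For continuous $\phi$ and $\eta>0$ there is $w\in\mathcal C$ such that
\[
\|w\|\le\eta,\quad\Big\|Tw-\int_a^{\cdot}\phi\,d[u]_\lambda\Big\|\le\eta,\quad v_2(w)\le8K\|\phi\|^2,\quad N(w)\le K\|\phi\|+\eta .
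\]
\end{lem}

\begin{proof}
Let $\lambda_k=\{t_i\}$, $c_0:=0$ and $c_i:=-\phi(t_{i-1})\,\delta u(t_{i-1},t_i)$. Then $\sum_ic_i^2\le K\|\phi\|^2$. Let $\tau>0$ be less than the length of each cell. Let $w$ go linearly from $c_{i-1}$ to $c_i$ on $[t_{i-1},t_{i-1}+\tau]$, and be equal to $c_i$ on $[t_{i-1}+\tau,t_i]$.

We have $w=\sum_ic_i\chi_i$, where the $\chi_i$ are trapezoidal functions with $v_2(\chi_i)\le2$, at most two of which are non-zero at any point. So (\ref{overlap}) gives the bound on $v_2(w)$.

As $k\to\infty$, $\|w\|\to0$. By (\ref{parts}) and (\ref{weights}), $T_kw\to\int\phi\,d[u]_\lambda$ uniformly. Both limits are uniform in $\tau$. For $m\le k$, (\ref{parts}) and the Cauchy--Schwarz inequality give
\[
\|T_mw\|\le\|u\|\|w\|+K\|\phi\| .
\]
For $m>k$, on each interval where $w$ varies, the functions $u_m$ and $u$ differ from $u_k$ by at most the modulus of continuity $\omega_u(\tau)$. Hence $T_mw$ and $Tw$ differ from $T_kw$ by at most $2\omega_u(\tau)\sum_i|c_i|$. It remains to take first $k$ large and then $\tau$ small.
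\end{proof}

\begin{lem}\label{correction}
For continuous $r$ with $r(a)=0$, and $\eta>0$, there is $w\in\mathcal C$ such that
\[
\|w\|\le\eta,\qquad v_2(w)\le\eta,\qquad\|Tw-r\|\le\eta,\qquad N(w)\le\|r\|+\eta .
\]
\end{lem}

\begin{proof}
Since $[u]_\lambda$ is strictly increasing, $r$ is a continuous function of $[u]_\lambda$. Approximating that function by a $C^1$ function, we may assume that $r=\int\phi\,d[u]_\lambda$ with $\phi$ continuous. It suffices to get the bounds with $5\eta$ in place of $\eta$. Choose an integer $L$ such that $K\|\phi\|\le L\eta$ and $8K\|\phi\|^2\le L\eta$.

We choose $w_1,\dots,w_L$ and integers $1=m_0<m_1<\dots<m_L$ recursively. Write $W_j:=w_1+\dots+w_j$ and $W_0:=0$. Let $w_j$ be given by Lemma \ref{step} for $\phi/L$, with a tolerance which is at most $\eta/L$ and so small that
\[
\|T_mw_j\|\le\eta/L\quad\text{for }m<m_{j-1},\qquad4\|w_j\|\,v_1(W_{j-1})\le\eta/L .
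\]
Then choose $m_j$ such that $\|T_mW_j-TW_j\|\le\eta$ for $m\ge m_j$.

Let $w:=W_L$. Clearly $\|w\|\le\eta$, and $\|TW_j-jr/L\|\le\eta$ for each $j$. Expanding the squares of increments gives
\[
v_2(W_j)\le v_2(W_{j-1})+v_2(w_j)+4\|w_j\|\,v_1(W_{j-1}).
\]
Hence $v_2(w)\le8K\|\phi\|^2/L+\eta\le2\eta$. Given $m$, let $j$ be the largest index with $m_j\le m$. With $w_{L+1}:=0$,
\[
\|T_mw\|\le\|T_mW_j\|+N(w_{j+1})+\sum_{l\ge j+2}\|T_mw_l\|\le(\|r\|+2\eta)+2\eta+\eta .\qedhere
\]
\end{proof}

\begin{prop}\label{prescribed}
Let $v$ and $h$ be continuous functions vanishing at $a$, and let $\eps>0$. There is $w\in\WW_2^0$ such that $w(a)=0$, $\|w-v\|<\eps$, and $T_mw\to h$ uniformly.
\end{prop}

\begin{proof}
Choose $w_0\in\mathcal C$ with $\|w_0-v\|<\eps/2$. For $k\ge1$, let $w_k$ be given by Lemma \ref{correction} with
\[
r=r_k:=h-T(w_0+\dots+w_{k-1}),\qquad\eta=4^{-k}\eps .
\]
Then $\|r_{k+1}\|\le4^{-k}\eps$, so that $\sum_kTw_k=h$ and $\sum_kN(w_k)<\infty$. Also $\sum_kV_2(w_k)<\infty$. Hence $w:=\sum_{k\ge0}w_k$ belongs to $\WW_2^0$, and $\|w-v\|<\eps$. By dominated convergence, $T_mw=\sum_kT_mw_k\to\sum_kTw_k=h$ uniformly.
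\end{proof}

\section{The linear equation and matrix evolutions}\label{eq}

\begin{proof}[Proof of Theorem \ref{nonunique}]
Let $d(s,t):=u(t)/u(s)-1-\delta g(s,t)$. By Taylor's theorem, uniformly as $t-s\to0$,
\[
d=\tfrac12\big((\delta g)^2-\delta[g]_\lambda\big)+o\big((\delta g)^2+\delta[g]_\lambda\big).
\]
So $d$ is $\lambda$-bounded. By (\ref{weights}), $S_m(\psi d;s,t)\to0$ uniformly for each continuous $\psi$. Since $\delta u=u(\delta g+d)$, both $u$ and $1/u$ are in $Q_\lambda$, with the strictly increasing bracket functions $\int u^{\pm2}\,d[g]_\lambda$. Thus Proposition \ref{prescribed} applies to $u$ and to $1/u$, and we use it with $h=0$. For $w\in\WW_2^0$, the sums of $|\delta u\,\delta w|$ tend to zero by the Cauchy--Schwarz inequality.

$(a)$ Let $\zeta$ be continuous with $\zeta(a)=1$. Take $w$ from Proposition \ref{prescribed} for $u$, close to $v:=\zeta/u-1$. Then $z:=u(1+w)$ is close to $\zeta$, and
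\[
\delta z-z\,\delta g=z\,d+u\,\delta w+\delta u\,\delta w .
\]
The sums of each of the three terms on the right tend to zero. This proves (\ref{linear}). The sums of their squares tend to zero as well. Together with (\ref{weights}), this gives the two bracket identities.

$(b)$ For the same $w$, let $U_a:=F[\log u,w]$. The increments of its entries $u$ and $uw$ are $u\,\delta g$ and $uw\,\delta g$, up to terms whose quadratic sums tend to zero. So $U_a\in Q_\lambda$. By (\ref{triangular}),
\[
X_U=(\delta g+d)E_1+(u\,\delta w+\delta u\,\delta w)E_2 .
\]
Hence the $\lambda$-generator is $gE_1$. There are infinitely many such $w$, because $v$ is arbitrary.

$(c)$ Take $w$ from Proposition \ref{prescribed} for $1/u$, and let $G:=gE_1+wE_2$. Then $G\in Q_\lambda$. Let $\lambda_m\Cap[s,t]=\{x_0,\dots,x_n\}$ with $m$ large. Write $\delta_i$ and $d_i$ for the increment and the defect on the $i$th cell, and $p_i:=\prod_{j\le i}(1+\delta_jg)$. Then
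\[
P_m(G;s,t)=\begin{pmatrix}p_n&p_n\sum_i\delta_iw/p_i\\0&1\end{pmatrix}.
\]
By Proposition \ref{forward}, $p_n\to u(t)/u(s)$. The numbers $\theta_i:=u(x_i)/p_i$ satisfy
\[
\theta_i/\theta_{i-1}=1+d_i/(1+\delta_ig).
\]
As $d$ is $\lambda$-bounded, the sequence $(\theta_i)$ and its variation are bounded uniformly in $m$. The partial sums of $\delta_iw/u(x_i)$ tend to zero uniformly, by the choice of $w$ and the Cauchy--Schwarz inequality. Summation by parts now gives
\[
\sum_i\delta_iw/p_i=\sum_i\theta_i\,\delta_iw/u(x_i)\to0 .
\]
Thus $P_m(G;s,t)\to\operatorname{diag}(u(t)/u(s),1)$ for each of the infinitely many choices of $w$.
\end{proof}

\section{Concluding remarks}

The solutions in Theorem \ref{nonunique}$(a)$ lie in $\WW_p$ whenever $p\ge2$ and $g\in\WW_p$. So the substitution rule in the augmented equation of \cite[Section 3.6]{N} cannot be dropped. There is no conflict with uniqueness for the It\^o equation, because the functions of Lemma \ref{step} anticipate the increments of $u$.

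Two questions are not answered here. We have not described all Banach algebras in which the $\lambda$-generator determines an evolution with $U_a\in Q_\lambda$. They include the commutative algebras and exclude $\MM^2$. Also, the hypothesis of Theorem \ref{defect} is sharp in the scale of exponents for $p\ge2$, but we do not claim that it is necessary for an individual evolution.

\end{document}
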